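\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\ge 0}}
\newcommand{\al}{\alpha}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\triplet}{\mathcal{W}(p)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dual}{\C[\varepsilon]/(\varepsilon^2)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Zhu's algebra of the triplet vertex algebra]
{An elementary determination of Zhu's algebra and the $C_2$-algebra of $\triplet$}
\author{Claude}
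\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adamovi\'c and Milas that Zhu's algebra $A(\triplet)$ and the Poisson algebra $\PP(\triplet)$ of the triplet vertex algebra both have dimension $6p-1$, and we recover the full structure of $A(\triplet)$. The upper bound comes from a Virasoro singular vector of level three, which gives a two-term recursion modulo $C_2$. The lower bound comes from lattice modules: two characters of the lattice Zhu algebra that agree on $\triplet$ produce a Jordan block. We use no constant term identities and no structure theory of Virasoro or singlet modules.
\end{abstract}

\maketitle

\section{Introduction}

Zhu \cite{Z} attached to a vertex operator algebra $V$ an associative algebra $A(V)$, which governs the top components of $V$-modules, and a commutative Poisson algebra $\PP(V)=V/C_2(V)$. They satisfy
\begin{equation}\label{ineq}
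\dim A(V)\le \dim \PP(V),
\end{equation}
and Gaberdiel and Gannon \cite{GG} asked when equality holds. For Kausch's triplet vertex algebra $\triplet$ \cite{K}, which is $C_2$-cofinite but not rational, the answer is the main theorem of Adamovi\'c and Milas in \cite{AM11}. Put $h_{i,1}=\frac{(p-i)^2-(p-1)^2}{4p}$.

\begin{theorem}\label{main}
For every $p\ge2$,
$$\dim A(\triplet)=\dim\PP(\triplet)=6p-1 .$$
More precisely, there is an isomorphism of algebras
$$A(\triplet)\cong\bigoplus_{i=2p}^{3p-1}M_2(\C)\ \oplus\ \bigoplus_{i=1}^{p-1}\dual\ \oplus\ \C ,$$
where $[\omega]$ has generalized eigenvalue $h_{i,1}$ on the summand labelled by $i$, and eigenvalue $h_{p,1}$ on the last summand.
\end{theorem}

Abe \cite{Abe} described $A(\mathcal W(2))$ by means of symplectic fermions. The bound $\dim A(\triplet)\le 6p-1$ was obtained in \cite{AM08}, together with equality for prime $p$, which was deduced from modular invariance. Nagatomo and Tsuchiya \cite{NT} determined $A(\triplet)$ for all $p$ by constructing logarithmic modules from screening operators integrated over twisted cycles. The proof in \cite{AM11} starts from the Feigin--Fuchs decomposition of $\triplet$, from Zhu's algebra of the singlet subalgebra \cite{A03}, and from the results of \cite{AM08}. It finds the kernel of the map from the singlet Zhu algebra to $A(\triplet)$, and then bounds $\PP(\triplet)$ by evaluating a triple residue with the help of Zeilberger's algorithm. The related $(p_+,p_-)$ models are treated in \cite{TW} with Jack polynomials.

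The purpose of this paper is to prove Theorem \ref{main} using only the definition of lattice vertex algebras and the basic facts of Zhu's theory. There are two steps.

(a) The generators $E,F,H$ of $\triplet$ satisfy a Virasoro relation of level three. Modulo $C_2(\triplet)$ it says that $a_nb$ is an explicit multiple of $L(-2)a_{n+2}b$, for any two of these generators $a,b$. Running this recursion through even and through odd $n$ gives all the relations of $\PP(\triplet)$, so that $\dim\PP(\triplet)\le6p-1$.

(b) The top components of lattice modules give characters of Zhu's algebra of the lattice vertex algebra, and $p-1$ pairs of these characters agree on $\triplet$. One commutator formula turns each such pair into a surjection $A(\triplet)\to\dual$. Together with the simple modules, this gives $\dim A(\triplet)\ge6p-1$.

Both steps use familiar tools. Deriving recursions for operator products from singular vectors goes back to \cite{BPZ}; recursions of this kind at levels two and three appear in \cite{MR} for minimal models. The operator $D$ used in (b) is the logarithm of Li's operator $\Delta(\al,1)$ \cite{Li}. In \cite{AM09}, following \cite{FFHST}, logarithmic modules are built by applying Li's operator to a short screening current, whereas we apply it to the Heisenberg current. The idea that twisted modules give lower bounds is in \cite{GG}, for $\PP(V)$. The simple modules that we use are those of \cite{AM08}. What we believe to be new is the use of the recursion modulo $C_2$, and Proposition \ref{derivation}. We do not consider the results of \cite{AM11} on the $N=1$ triplet and on $\mathcal W_{2,3}$.

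\section{Main definitions}

Let $V=\bigoplus_{n\ge0}V(n)$ be a vertex operator algebra with $V(0)=\C\vac$ and conformal vector $\omega$. Write $Y(a,x)=\sum_n a_nx^{-n-1}$. For homogeneous $a$ and $k=1,2$ put
$$a\circ_k b=\Res_x\frac{(1+x)^{\wt a}}{x^k}\,Y(a,x)b,\qquad o(a)=a_{\wt a-1},$$
and extend linearly. Let $O(V)$ be the span of all $a\circ_2b$, and let $C_2(V)$ be the span of all $a_{-2}b$. We use the following standard facts from \cite{Z} (see also \cite[Section 3]{AM08}).

\begin{itemize}
\item[(Z1)] $A(V)=V/O(V)$ is an associative algebra with unit $[\vac]$ and product induced by $*=\circ_1$. It acts on the top component of every $\N$-graded $V$-module by $[a]\mapsto o(a)$.
\item[(Z2)] $\PP(V)=V/C_2(V)$ is a commutative algebra with product $\bar a\,\bar b=\overline{a_{-1}b}$. The space $C_2(V)$ contains $a_nb$ for all $n\le-2$; in particular it contains $L(-k)V$ for $k=1$ and for $k\ge3$.
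\item[(Z3)] For the weight filtration on $A(V)$, the map $\bar a\mapsto[a]$ is an algebra surjection $\PP(V)\to\gr A(V)$. This gives \eqref{ineq}.
\end{itemize}

For a set $S$ of homogeneous vectors of positive weight, let $V_S$ be the span of the vectors $a^1_{n_1}\cdots a^r_{n_r}\vac$ with $a^i\in S$ and $n_i<0$. If $V_S=V$, we say that $S$ \emph{strongly generates} $V$. In that case the image of $S$ generates $\PP(V)$ by (Z2), and it generates $A(V)$ by (Z3). We shall need the usual reordering argument, which we recall.

\begin{lemma}\label{reorder}
Assume that $S$ generates $V$ and that $a_jb\in V_S$ for all $a,b\in S$, $j\ge0$. Let $U$ be a subspace of a $V$-module, preserved by some set $K$ of modes of elements of $S$. Then the submodule generated by $U$ is spanned by the monomials $a^1_{n_1}\cdots a^r_{n_r}u$, with $a^i\in S$ and $u\in U$, that have no factor in $K$. In particular, $S$ strongly generates $V$.
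\end{lemma}

\begin{proof}
The submodule is spanned by all such monomials, without the condition on $K$. Call $\sum_i\wt a^i$ the length of a monomial. We have $[a_m,b_n]=\sum_{j\ge0}\binom mj(a_jb)_{m+n-j}$. By assumption, $a_jb$ is a combination of vectors $c^1_{k_1}\cdots c^s_{k_s}\vac$ with $c^i\in S$ and $\sum_i\wt c^i\le\wt(a_jb)<\wt a+\wt b$. A mode of such a vector acts on any given vector as a finite combination of products containing one mode of each $c^i$. Hence exchanging two adjacent factors changes a monomial only by shorter ones. A factor from $K$ can therefore be moved to the right and absorbed into $U$, and we conclude by induction on the length. For the last claim take $U=\C\vac$ and $K=\{a_n: a\in S,\ n\ge0\}$.
\end{proof}

\section{A derivation of Zhu's algebra}

Let $\al\in V(1)$, with modes $\al(k)=\al_k$. Since $\al(k)$ lowers weights by $k$, the operator
$$D=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,\al(k)$$
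is well defined on $V$. By a \emph{character} we mean a unital algebra homomorphism $A(V)\to\C$, which we also regard as a linear form on $V$.

\begin{proposition}\label{derivation}
Let $W\subset V$ be a vertex subalgebra with $\omega\in W$ and $\al(0)W\subset W$. Let $\chi,\chi'$ be characters of $A(V)$ that agree on $W$, and put $\delta=(\chi-\chi')\circ D$. Then
$$A(W)\longrightarrow\dual,\qquad [a]\longmapsto\chi(a)+\varepsilon\,\delta(a),$$
is a well-defined homomorphism of algebras.
\end{proposition}

\begin{proof}
Let $a,b\in W$ with $a$ homogeneous. The commutator formula reads $[\al(k),Y(a,x)]=\sum_{j\ge0}\binom kjx^{k-j}Y(\al(j)a,x)$. Since
$$\sum_{k\ge1}\frac{(-1)^{k-1}}k\binom kjx^{k-j}=\frac1{j!}\frac{d^j}{dx^j}\log(1+x),$$
we obtain
$$[D,Y(a,x)]b=\log(1+x)\,Y(\al(0)a,x)b+\sum_{j\ge1}\frac{(-1)^{j-1}}j(1+x)^{-j}\,Y(\al(j)a,x)b.$$
The first term on the right has all its coefficients in $W$. Multiply by $(1+x)^{\wt a}x^{-k}$ and take the residue. As $\al(j)a$ has weight $\wt a-j$, this gives
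$$D(a\circ_kb)\equiv(Da)\circ_kb+a\circ_k(Db)\pmod W,\qquad k=1,2 .$$
Now apply $\chi-\chi'$, which vanishes on $W$ and on $O(V)$. For $k=2$ we get $\delta(O(W))=0$. For $k=1$ we get $\delta(a*b)=\delta(a)\chi(b)+\chi(a)\delta(b)$. Finally, $\delta(\vac)=0$.
\end{proof}

\section{The $C_2$-algebra $\PP(\triplet)$}

Fix $p\ge2$. Let $V_L$ be the lattice vertex algebra of $L=\Z\al$, $\langle\al,\al\rangle=2p$, with trivial cocycle (see \cite{LL}). We identify $\al$ with $\al(-1)\vac$, and take as conformal vector
$$\omega=\frac1{4p}\al(-1)^2\vac+\frac{p-1}{2p}\al(-2)\vac .$$
For $t\in\Z$, let $M(1,t)$ be the Fock space generated by $v_t=e^{t\al/2p}$. The operator $\al(0)$ acts on it by $t$, which we call the \emph{charge}. The space $\bigoplus_{k\in\Z}M(1,t+2pk)$ is a $V_L$-module, equal to $V_L$ for $t=0$, and $M(1)=M(1,0)$ is the Heisenberg subalgebra. The lowest weight space of $M(1,t)$ is $\C v_t$, and its weight is
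\begin{equation}\label{weight}
h(t)=\frac{(t-p+1)^2-(p-1)^2}{4p}=h_{t+1,1}=h_{2p-1-t,1}.
\end{equation}
In particular $V_L$ is $\N$-graded and $V_L(0)=\C\vac$.

The vector $e^\al$ is primary of weight $1$. So on each of these modules the operator $Q=e^\al_0$ commutes with the Virasoro algebra, raises the charge by $2p$, and satisfies $[Q,a_n]=(Qa)_n$. The \emph{triplet vertex algebra} $\triplet$ is the subalgebra of $V_L$ generated by $\omega$ and
$$F=e^{-\al}=v_{-2p},\qquad H=QF,\qquad E=Q^2F .$$
The space $\TT=\C E+\C F+\C H$ consists of primary vectors of weight $2p-1$. We have $QE=0$, because $h(4p)=2p+2>2p-1$. Hence $\TT$ and $\triplet$ are stable under the derivations $Q$ and $\al(0)$.

By the definition of $Y(e^\al,x)$, the vector $H$ is the coefficient of $x^{2p-1}$ in $\exp\big(\sum_{k\ge1}\al(-k)x^k/k\big)\vac$. The operator $o(\al(-k_1)\cdots\al(-k_r)\vac)$ multiplies $v_t$ by $\prod_i\big((-1)^{k_i-1}t\big)$. Under this substitution the exponential becomes $(1+x)^t$, so that, as in \cite{A03},
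\begin{equation}\label{oH}
o(H)v_t=\binom t{2p-1}v_t,\qquad\text{and in particular}\qquad H_{2p-2}F=\binom{-2p}{2p-1}F\ne0 .
\end{equation}

Everything in this section follows from the next recursion. Put
$$P(n)=(n-4p+3)(n-2p+2)(n+2p+1).$$

\begin{proposition}\label{recursion}
For $a,b\in\TT$ and $n\in\Z$,
$$P(n)\,a_nb-4p(n+3)L(-2)a_{n+2}b\ \in\ \C L(-1)a_{n+1}b+\sum_{k\ge3}\C L(-k)a_{n+k}b .$$
\end{proposition}

\begin{proof}
From the formula for $\omega$ we find
\begin{align*}
L(-1)^3F&=\big(-\al(-1)^3+3\al(-1)\al(-2)-2\al(-3)\big)F,\\
4pL(-1)L(-2)F&=\big(-\al(-1)^3+(2p+4)\al(-1)\al(-2)-(4p+4)\al(-3)\big)F,\\
2pL(-3)F&=\big(\al(-1)\al(-2)-2\al(-3)\big)F .
\end{align*}
This verifies the well-known relation
\begin{equation}\label{null}
\big(L(-1)^3-4pL(-1)L(-2)+2p(2p+1)L(-3)\big)a=0
\end{equation}
for $a=F$. Applying $Q$ gives it for all $a\in\TT$.

Write $\equiv$ for congruence modulo the subspace in the statement. We have $a_{n+1}L(-1)b\equiv(n+1)a_nb$. Since $b$ is primary of weight $2p-1$, the associativity formula gives
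\begin{align*}
(L(-2)a)_{n+2}b&=\sum_{i\ge0}L(-2-i)a_{n+2+i}b+a_{n+1}L(-1)b+a_nL(0)b\\
&\equiv L(-2)a_{n+2}b+(n+2p)\,a_nb,\\
(L(-3)a)_{n+3}b&=\sum_{i\ge0}(i+1)L(-3-i)a_{n+3+i}b-a_{n+1}L(-1)b-2a_nL(0)b\\
&\equiv-(n+4p-1)\,a_nb .
\end{align*}
Apply the mode with index $n+3$ of \eqref{null} to $b$, using $(L(-1)u)_m=-mu_{m-1}$. We find that $4p(n+3)L(-2)a_{n+2}b$ is congruent to $a_nb$ times
$$(n+1)(n+2)(n+3)-4p(n+3)(n+2p)+2p(2p+1)(n+4p-1),$$
and this cubic equals $P(n)$.
\end{proof}

The following fact is known \cite{AM08}. We deduce it from the recursion so as to avoid the structure theory of Fock modules.

\begin{corollary}\label{strong}
The set $S=\{\omega,E,F,H\}$ strongly generates $\triplet$. In particular, Lemma \ref{reorder} applies to it.
\end{corollary}

\begin{proof}
Let $N$ be the Virasoro submodule generated by $\C\vac+\TT$. It is $Q$-stable and lies in $\triplet_S$. For $a\in S$ it contains $\omega_na$, and hence $a_n\omega$ by skew-symmetry. By Lemma \ref{reorder} it suffices to show that $a_nb\in N$ for all $a,b\in\TT$ and $n\ge0$. We use descending induction on $n$.

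For $n\ge4p-3$ we have $a_nb\in\C\vac$, by weight. For $0\le n<4p-3$ and $n\ne2p-2$ we have $P(n)\ne0$, and Proposition \ref{recursion} applies. For $n=2p-2$, skew-symmetry and the induction hypothesis give $a_nb+b_na\in N$. So $a\wedge b\mapsto a_nb$ defines a map $\Lambda^2\TT\to\triplet/N$, which commutes with $Q$. By \eqref{oH} it kills $H\wedge F$. It therefore kills $Q(H\wedge F)=E\wedge F$ and $Q(E\wedge F)=E\wedge H$, so it is zero.
\end{proof}

\begin{theorem}\label{upper}
The algebra $\PP(\triplet)$ is spanned by the $6p-1$ elements
$$\bar\omega^{\,i}\quad(0\le i\le3p-2),\qquad\bar\omega^{\,j}\bar E,\ \ \bar\omega^{\,j}\bar F,\ \ \bar\omega^{\,j}\bar H\quad(0\le j\le p-1).$$
\end{theorem}

\begin{proof}
By (Z2), Proposition \ref{recursion} becomes
\begin{equation}\label{two-term}
P(n)\,\overline{a_nb}=4p(n+3)\,\bar\omega\;\overline{a_{n+2}b},\qquad a,b\in\TT .
\end{equation}
Both scalar factors are nonzero for $n=-2,0,\dots,2p-4$. So $\bar\omega^p\,\overline{H_{2p-2}F}$ is a multiple of $\overline{H_{-2}F}=0$, and \eqref{oH} gives $\bar\omega^p\bar F=0$. Since $Q$ preserves $C_2(\triplet)$ and commutes with $L(-2)$,
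\begin{equation}\label{even}
\bar\omega^p\,\bar a=0,\qquad a\in\TT .
\end{equation}

Both scalar factors are also nonzero for $n=-1,1,\dots,4p-5$. Writing $a_{4p-3}b=(a,b)\vac$, we get
\begin{equation}\label{odd}
\bar a\,\bar b=\nu\,(a,b)\,\bar\omega^{2p-1},\qquad a,b\in\TT,
\end{equation}
for a constant $\nu\ne0$. For $a=b=H$ all the vectors in Proposition \ref{recursion} lie in $M(1)$. So this case of \eqref{odd} also holds in the polynomial ring $\PP(M(1))=\C[\bar\al]$. There $\bar H=\bar\al^{2p-1}/(2p-1)!$ has nonzero square, and hence $(H,H)\ne0$.

Returning to $\PP(\triplet)$, we conclude that $\bar\omega^{3p-1}$ is a multiple of $\bar\omega^p\bar H^2=0$. By Corollary \ref{strong} the algebra is generated by $\bar\omega,\bar E,\bar F,\bar H$. The theorem now follows from \eqref{even}, \eqref{odd} and $\bar\omega^{3p-1}=0$.
\end{proof}

\section{Structure of Zhu's algebra $A(\triplet)$}

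We now construct a quotient of $A(\triplet)$ for each integer $t$ with $-p\le t\le p-1$.

\begin{lemma}\label{matrix}
For $-p\le t\le-1$ there is an algebra surjection $A(\triplet)\to M_2(\C)$ that sends $[\omega]$ to $h(t)$.
\end{lemma}

\begin{proof}
Let $U=\C v_t+\C Qv_t$, a space of weight $h(t)$. By \eqref{weight}, both $h(t-2p)$ and $h(t+4p)$ exceed $h(t)$. Comparing charges and weights, we get
$$Q^2v_t=0,\qquad F_nv_t=0,\qquad F_nQv_t\in\C v_t\qquad(n\ge2p-2).$$
Thus, for $n\ge2p-2$, the space $U$ is preserved by $Q$ and $F_n$, and hence by $H_n=[Q,F_n]$ and $E_n=[Q,H_n]$. It is also preserved by $L(n)$ for $n\ge0$. All the other modes of the generators raise weights. By Lemma \ref{reorder}, $U$ is the top component of the $\triplet$-module that it generates, so $A(\triplet)$ acts on $U$.

Put $y=\binom t{2p-1}$, which is nonzero because $t<0$. By \eqref{oH},
$$o(F)Qv_t=-o(H)v_t=-yv_t ,$$
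so $\dim U=2$. In the basis $v_t,Qv_t$ we have
$$Q=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
o(F)=\begin{pmatrix}0&-y\\0&0\end{pmatrix},\quad
o(E)=[Q,[Q,o(F)]]=\begin{pmatrix}0&0\\2y&0\end{pmatrix}.$$
The last two matrices generate $M_2(\C)$.
\end{proof}

\begin{lemma}\label{jordan}
There is a character of $A(\triplet)$ that sends $[\omega]$ to $h(p-1)$. For $0\le t\le p-2$ there is an algebra surjection $A(\triplet)\to\dual$ that sends $[\omega]$ to $h(t)+2(t-p+1)\varepsilon$.
\end{lemma}

\begin{proof}
Let $0\le t\le2p-2$. By \eqref{weight} we have $h(t+2pk)>h(t)$ for all integers $k\ne0$. So $\C v_t$ is the top component of a $V_L$-module, and it defines a character $\chi_t$ of $A(V_L)$. We have
$$\chi_t(\al)=t,\qquad\chi_t(\omega)=h(t),\qquad\chi_t(E)=\chi_t(F)=\chi_t(H)=0 .$$
Indeed, $o(E)$ and $o(F)$ change the charge, and the binomial coefficient in \eqref{oH} vanishes. Restricting $\chi_{p-1}$ to $\triplet$ proves the first claim.

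Now let $t\le p-2$ and $t'=2p-2-t$, so that $h(t')=h(t)$. The characters $\chi_t$ and $\chi_{t'}$ agree on $\omega,E,F,H$, whose classes generate $A(\triplet)$. Hence they agree on $\triplet$, and Proposition \ref{derivation} applies. Since
$$D\omega=\al(1)\omega-\tfrac12\al(2)\omega=\al-(p-1)\vac,$$
we get $\delta(\omega)=t-t'=2(t-p+1)$. This is nonzero, so the homomorphism is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{matrix} and \ref{jordan} give one surjection for each $t$ with $-p\le t\le p-1$, and its kernel contains $([\omega]-h(t))^2$. The numbers $h(t)$ in this range are distinct, so the kernels are pairwise comaximal. By the Chinese remainder theorem, the map
$$A(\triplet)\longrightarrow M_2(\C)^{\oplus p}\oplus\big(\dual\big)^{\oplus(p-1)}\oplus\C$$
is onto. Together with \eqref{ineq} and Theorem \ref{upper}, this gives
$$6p-1=4p+2(p-1)+1\le\dim A(\triplet)\le\dim\PP(\triplet)\le6p-1 .$$
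Thus equality holds throughout, and the map is an isomorphism. The eigenvalues of $[\omega]$ are as stated, by \eqref{weight}.
\end{proof}

The equality of dimensions and the images of $[\omega]$ found above give the following at once.

\begin{corollary}
The map $\PP(\triplet)\to\gr A(\triplet)$ is an isomorphism, and the elements listed in Theorem \ref{upper} form a basis of $\PP(\triplet)$. The center of $A(\triplet)$ is generated by $[\omega]$, whose minimal polynomial is $\prod_{i=1}^{3p-1}(x-h_{i,1})$.
\end{corollary}

Every $A(V)$-module is the top component of an $\N$-graded $V$-module \cite{Z}. So Lemma \ref{jordan} also yields logarithmic modules.

\begin{corollary}
For $1\le i\le p-1$ there is an $\N$-graded $\triplet$-module whose top component is two-dimensional, with $L(0)$ acting on it as a Jordan block of eigenvalue $h_{i,1}$.
\end{corollary}

\begin{remark}
Here is the picture behind Lemma \ref{jordan}; it is not needed for the proof. Moving the charges $t$ and $t'$ to $t+s$ and $t'+s$ gives two families of twisted modules, with the same twist for each $s$. The operator $D$ generates this motion. The weights $h(t+s)$ and $h(t'+s)$ cross with opposite slopes at $s=0$, and the Jordan block records this crossing to first order. For $t=p-1$ the two families coincide, which is why that summand is one-dimensional.
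\end{remark}

\end{document}
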